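\documentclass[10pt]{amsart}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Counting pairs of saddle connections on Diophantine surfaces}
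\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Fairchild and Masur proved that on almost every translation surface the number of pairs of saddle connections of length at most $R$ and bounded cross product is asymptotic to $cR^2$. We treat individual surfaces, in every stratum and every orbit closure, under a Diophantine condition that holds whenever the periods are algebraic. For such a surface the count is $O(R^2)$, and it is asymptotic to $cR^2$ outside a set of scales of logarithmic density zero. No scales are excluded if expanding circles equidistribute. For an arbitrary surface the count is $O(R^2\log^kR)$. Some condition is necessary: in every stratum, quadratic growth fails on a dense $G_\delta$ set.
\end{abstract}
\maketitle

\section{Introduction}

\paragraph*{\bf Translation surfaces and saddle connections} Let $\hh$ be a connected component of a stratum of area one translation surfaces $(X,\om)$ of genus at least two. Let $\Sigma$ be the set of zeros of $\om$, which we label. A \emph{saddle connection} is a straight segment $\gamma$ meeting $\Sigma$ exactly in its endpoints. Its \emph{holonomy} is $z_\gamma=\int_\gamma\om$, and $\Lambda_\om\subset\C$ is the set of all holonomies. We write $\ell(\om)$ for the length of a shortest saddle connection, and $N(\om,L)$ for the number of saddle connections of length at most $L$.

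\paragraph*{\bf Pairs of saddle connections} Put $z\wedge w=\im(\bar zw)$. Following \cite{AFM}, we call $|z\wedge w|$ the \emph{virtual area} of a pair, and for $A\ge0$ we set
$$N_A(\om,R)=\#\{(z,w)\in\Lambda_\om^2:\ |w|\le|z|\le R,\ |z\wedge w|\le A\}.$$

\paragraph*{\bf Orbit closures} The group $G=SL(2,\R)$ acts on $\hh$. We use the matrices
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
By \cite{EMM}, the closure $\M$ of $G\om$ is an affine invariant submanifold, carrying an ergodic invariant probability measure $\mu=\mu_\M$. Let $\nu_t=\nu_t^\om$ be the distribution of $g_tr_\theta\om$ for uniform $\theta$. We say that \emph{the circles of $\om$ equidistribute} if $\nu_t\to\mu$ as $t\to\infty$.

\paragraph*{\bf Diophantine surfaces} Let $z_1,z_2,\ldots$ be the periods of $\om$ on a basis of $H_1(X,\Sigma;\Z)$. Let $\psi(H)=\psi_\om(H)$ be the smallest among $1$ and the \emph{nonzero} numbers
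\begin{equation}\label{eq:forms}
\Big|\sum_{i<j}n_{ij}\,z_i\wedge z_j\Big|,\qquad n_{ij}\in\Z,\quad |n_{ij}|\le H.
\end{equation}
We call $\om$ \emph{$\eps$-Diophantine} if $\psi(H)\ge\exp(-CH^\eps)$ for some $C$ and all $H\ge1$. This does not depend on the basis and is invariant under linear maps of the plane. Exact relations are allowed.

\paragraph*{\bf Main theorem} Our main result is a counting theorem for each Diophantine surface.

\begin{Theorem}\label{thm:main}
For every orbit closure $\M\subset\hh$ there are constants $\eps=\eps(\M)>0$ and $c_A(\M)>0$, $A\ge0$, such that every $\eps$-Diophantine $\om$ with $\overline{G\om}=\M$ satisfies the following for all $A\ge0$.
\begin{enumerate}
\item $N_A(\om,R)=O(R^2)$.
\item There is a set $\mathcal Z\subset[0,\infty)$ of density zero such that
$$\lim_{t\to\infty,\ t\notin\mathcal Z}\frac{N_A(\om,e^t)}{e^{2t}}=c_A(\M).$$
In particular $\frac1T\int_0^TN_A(\om,e^t)e^{-2t}\,dt\to c_A(\M)$.
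\item If the circles of $\om$ equidistribute, then $N_A(\om,R)/R^2\to c_A(\M)$ as $R\to\infty$.
\end{enumerate}
\end{Theorem}

The hypothesis holds for all surfaces with algebraic periods, such as unfoldings of rational triangles, and for $\mu$-almost every surface in each $\M$ (Lemma~\ref{lem:dio}). Circles equidistribute almost surely, by Nevo's theorem \cite{Nevo,EM}, so (3) contains the main theorem of \cite{AFM}. They also equidistribute for every surface in the eigenform loci of $\hh(1,1)$ \cite{BSW}.

Without any hypothesis, we lose only a power of the logarithm.

\begin{Theorem}\label{thm:all}
There is $k=k(\hh)$ such that $N_A(\om,R)=O(R^2\log^kR)$ as $R\to\infty$, for every $\om\in\hh$ and $A\ge0$.
\end{Theorem}

One would like quadratic asymptotics on every surface. They fail in every stratum, even after discarding a set of scales of density zero. Moreover, the stretched exponential in our condition cannot be replaced by a function that decays much faster.

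\begin{Theorem}\label{thm:counter}
\begin{enumerate}
\item Let $\varphi(t)=o(t)$. For a dense $G_\delta$ set of $\om\in\hh$ and every $A>0$, the set of $t$ with $N_A(\om,e^t)\ge\varphi(t)e^{2t}$ has upper density one.
\item For each $\vartheta>1$ there is a $\vartheta$-Diophantine $\om\in\hh(1,1)$ with $\limsup N_A(\om,R)/R^2=\infty$ for every $A>0$.
\end{enumerate}
\end{Theorem}

\subsection{History and prior results} Masur \cite{Masur} showed that $N(\om,R)$ lies between two multiples of $R^2$ for large $R$. Eskin--Masur \cite{EM} obtained asymptotics almost everywhere, and Eskin--Mirzakhani--Mohammadi \cite{EMM} obtained them for every surface after averaging over $\log R$. Forni \cite{Forni} replaced that average by convergence outside a set of density zero.

\paragraph*{\bf Pairs on typical surfaces} Using the second moment estimate of \cite{ACM}, Athreya--Fairchild--Masur \cite{AFM} proved that $N_A(\om,R)/R^2$ converges for almost every $\om\in\hh$. Bonnafoux \cite{Bon} extended this to every measure $\mu_\M$, with a power saving. These proofs use a pointwise ergodic theorem, which does not identify the surfaces to which they apply.

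\paragraph*{\bf Pairs on individual surfaces} The earlier results that we know of come from homogeneous dynamics. Lattice surfaces are treated in \cite{AFM,BF,GF}. The work closest to ours is that of Gottlieb Fenves \cite{GF}. It gives the limit, with an explicit constant, for Diophantine balanced branched covers of tori. Its Diophantine condition concerns simultaneous approximation and differs from ours. That paper also announces examples by Fairchild, Gottlieb Fenves, Katipearachchi and Masur, in strata with more than one zero, for which $N_A(\om,R)\ge R^2\log R/\log\log R$ for arbitrarily large $R$. Thus the need for a hypothesis was already known. Theorem~\ref{thm:counter}(1) adds the strata with one zero, genericity, and the density statement. The overall picture resembles that for quadratic forms of signature $(2,2)$ in \cite{EMMo}.

\paragraph*{\bf What is not proved} We do not remove $\mathcal Z$ unconditionally. By Theorem~\ref{thm:main}(3), it would suffice to know that circles always equidistribute. According to \cite{GF}, Solan has announced a theorem on horocycle invariant measures that gives exact asymptotics for single saddle connections on every surface; we do not use it. We obtain no error term, our $\eps(\M)$ is ineffective, and our $k$ is not optimized.

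\subsection{The Diophantine condition} The class of surfaces in Theorem~\ref{thm:main} is large.

\begin{lemma}\label{lem:dio}
The bound $\psi_\om(H)\gg H^{-C}$ holds for some $C$ if a linear image of $\om$ has algebraic periods. It also holds for $\mu_\M$-almost every $\om\in\M$.
\end{lemma}

\begin{proof}
The first claim is Liouville's inequality. For the second, recall that $\M$ is defined over a number field \cite{Wright}. In a linear chart for the cone over $\M$, each sum in \eqref{eq:forms} is a quadratic form whose coefficients are integer combinations, of size $O(H)$, of finitely many algebraic numbers. Either it vanishes identically or some coefficient is $\gg H^{-C_0}$. In the latter case, the set where its absolute value is below $H^{-C}$ has measure $O(H^{-(C-C_0)/2})$ in a fixed ball. Take $C$ large and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Strategy of proof} As in \cite{AFM}, we compare the count with circle averages of a Siegel--Veech transform bounded by a multiple of $N(\cdot,L)^2$. The issue is uniform integrability of $N(\cdot,L)^2$ for the measures $\nu_t$. The estimates of \cite{EM} give this for exponents below $2$, and Theorem~\ref{thm:counter} shows that it can fail at $2$.

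\paragraph*{\bf Geometry} We first show that a surface with $Q$ saddle connections of bounded length contains a subsurface of small area whose boundary has length about $1/Q$, up to logarithms. Earlier on its geodesic, the surface therefore had a triangle with moderate sides and very small area. This sharpens \cite[Theorem 5.1]{EM} and uses the complexes of \cite{KMS}. Logarithmic factors also occur in the counts on slit surfaces in \cite{AMPS}.

\paragraph*{\bf Arithmetic} We then show that such triangles are rare. The integer classes with very small virtual area span a rational subspace. Unless it is nearly invariant, the Kontsevich--Zorich cocycle expands it, and its short vectors are confined to a smaller subspace. Nearly invariant subspaces are rare unless they were already present at $\om$, where the Diophantine condition controls them. The expansion estimate follows ideas of \cite{FK,CE} and rests on \cite{EMM,EFW}. The separation of neutral and expanding directions is in the spirit of \cite{BQ}, and the descent on dimension in that of \cite{EMO}.

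\subsection{Organization of the paper} We prove Theorem~\ref{thm:counter} in \S\ref{sec:lattice} and collect the tools we need in \S\ref{sec:tools}. In \S\ref{sec:approx} we state a tail estimate, Theorem~\ref{thm:tail}, and deduce Theorems~\ref{thm:main} and \ref{thm:all}. The geometric and arithmetic steps occupy \S\ref{sec:thin} and \S\ref{sec:small}, which are independent of each other. They are combined in \S\ref{sec:upper}. We write $F\ll F'$ for $F=O(F')$. The letter $C$ denotes a constant that may change from line to line.

\section{Perturbations of lattice surfaces}\label{sec:lattice}

\subsection{Thin cylinders} Cylinders are open and maximal throughout.

\begin{lemma}\label{lem:cyl}
Suppose that $R\ge3|v|$ and that $\om$ has a cylinder with core holonomy $v$, width at most $|v|$ and area at most $A|v|/R$. Then $N_A(\om,R)$ counts at least $R^2/(36|v|^2)$ pairs $(z,w)$ for which $z-w$ is a nonzero multiple of $v$.
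\end{lemma}

\begin{proof}
Some saddle connection crossing the cylinder has holonomy $z_0$ with $|z_0|\le2|v|$. Twisting it gives the holonomies $z_0+nv$ for $0\le n\le R/(3|v|)$. These have length at most $R$, and any two have virtual area at most $A$.
\end{proof}

\begin{lemma}\label{lem:complement}
If a cylinder $\mathcal C$ has circumference $w$ and its complement has area $a>0$, then the complement contains a cylinder whose core holonomy has component $O(w)$ along $\mathcal C$ and $O(a/w)$ across $\mathcal C$. The constants depend only on $\hh$.
\end{lemma}

\begin{proof}
By Vorobets \cite{Vor}, there is $c=c(\hh)\in(0,1]$ such that every surface of area $S$ in the stratum has a cylinder of circumference $O(\sqrt S)$ and area at least $cS$. Make $\mathcal C$ horizontal and apply $\operatorname{diag}(1/w,Sw/a)$. Now $\mathcal C$ has circumference $1$ and its complement has area $S$. Change the width of $\mathcal C$ so that its area is $cS/2$.

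The resulting surface has a cylinder $\mathcal C'$ of circumference $O(\sqrt S)$ and area at least $cS$. Fix $S$ so large that its width exceeds $1$. The saddle connections in $\partial\mathcal C$ are too short to cross $\mathcal C'$, and $\mathcal C'$ is too large to lie in $\mathcal C$. So it lies in the complement, and we undo the two modifications.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\paragraph*{\bf Generic surfaces} Let $\mathcal O_j$ be the interior of the set of $\om$ for which there is $T\ge j$ with $N_{1/j}(\om,e^t)\ge\varphi(t)e^{2t}$ on $[T,jT]$. For (1) it suffices to prove that $\mathcal O_j$ is dense.

Square-tiled surfaces with a single horizontal cylinder, scaled to area one, are dense in $\hh$ \cite{KZ,DGZZ}. Let $\om_0$ be one. Its Veech group is a lattice, so the images of the horizontal cylinder are pairwise non-parallel cylinders $\mathcal C$, each filling $\om_0$, whose circumferences satisfy
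$$\sum_{w(\mathcal C)\le R}w(\mathcal C)^{-2}\gg_{\om_0}\log R\qquad(R\text{ large}).$$
Fix a large $T$ and consider the finitely many $\mathcal C$ with $w(\mathcal C)\le e^{jT}$. They persist near $\om_0$, and the area of each complement tends to zero as $\om\to\om_0$. That area vanishes only if the saddle connections of $\partial\mathcal C$ remain parallel. These span a subgroup of corank one in $H_1(X,\Sigma;\Z)$, so this happens only on a proper analytic subset.

For $\om$ near $\om_0$ and outside these subsets, Lemma~\ref{lem:complement} gives a new cylinder for each $\mathcal C$, with core holonomy satisfying $\ell(\om)\le|v|\ll w(\mathcal C)$. As $\om\to\om_0$, its area and width tend to zero and its direction tends to that of $\mathcal C$. Lemma~\ref{lem:cyl} then gives disjoint families of pairs, so $N_{1/j}(\om,e^t)\gg_{\om_0}te^{2t}$ on $[T,jT]$. The constant does not depend on $T$. Hence $\om_0\in\overline{\mathcal O_j}$, which proves (1).

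\paragraph*{\bf Slit tori} Put $q_1=4$, $q_{i+1}=2^{\lceil q_i^\vartheta\rceil}$ and $\alpha=\sum1/q_i$. Let $\om$ be a double cover of $\C/\Z[i]$ branched over $0$ and $\alpha$; we ignore the rescaling to area one. Its holonomies are those of the torus marked at $0$ and $\alpha$, and its virtual areas lie in $\Z+\Z\alpha$. For $q_i\le m<q_{i+1}$ we have $\operatorname{dist}(m\alpha,\Z)\ge1/(2q_{i+1})\ge2^{-m^\vartheta-2}$. So $\om$ is $\vartheta$-Diophantine.

Let $0<A\le1$, $q=q_i$ and $R=Aq_{i+1}/2$. Consider the primitive vectors $v=(a,qb)$ with $a,b>0$ and $|v|\le R/3$. In direction $v$ the marked torus has a cylinder of area $\operatorname{dist}(qb\alpha,\Z)\le2|v|/q_{i+1}=A|v|/R$. Since $q$ is a power of $2$, the number of such $v$ with $|v|\le r$ is $\gg r^2/q$ for $10q\le r\le R/3$. For large $i$, Lemma~\ref{lem:cyl} gives
$$N_A(\om,R)/R^2\gg q^{-1}\log(R/q)\gg q^{\vartheta-1},$$
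which tends to infinity with $i$. \qed

\section{Equidistribution theorems and algebraic hulls}\label{sec:tools}

\subsection{Averaging operators} For a function $F$ on a $G$-space, put $A_tF(y)=\frac1{2\pi}\int_0^{2\pi}F(g_tr_\theta y)\,d\theta$. Call $F\ge0$ \emph{moderate} if it is rotation invariant and $F(gy)\ll\nm g^CF(y)$. Fix a compactly supported, absolutely continuous, $SO(2)$-bi-invariant probability measure $m$ on $G$, and put $\cP F(y)=\int F(gy)\,dm(g)$.

\begin{Theorem}\label{thm:circles}
Let $\om\in\hh$ have orbit closure $\M$.
\begin{enumerate}
\item \cite[Theorem 5.2]{EM} We have $\sup_{t\ge0}A_t(\ell^{-4/3})(\om)<\infty$.
\item \cite{EMM,Forni} We have $\nu_t\to\mu$ as $t\to\infty$ outside a set of density zero.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.9 and Proposition 2.13]{EMM}}]\label{thm:EMM}
\leavevmode
\begin{enumerate}
\item Given $\chi\in C_c(\hh)$ and $\lambda>0$, there are proper affine invariant submanifolds $\N_1,\dots,\N_l$ of $\M$ with the following property. On each compact subset of $\M\setminus\bigcup\N_i$, for all large $n$,
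$$\Big|\frac1n\sum_{j=1}^n\cP^j\chi-\int\chi\,d\mu\Big|<\lambda.$$
\item For each affine invariant submanifold $\N$, possibly empty, there is a moderate function $f_\N:\hh\to[1,\infty]$ that is infinite exactly on $\N$ and whose sublevel sets are relatively compact in $\hh\setminus\N$. There is $b$ such that, for each $c>0$, we have $A_tf_\N\le cf_\N+b$ for all large $t$.
\end{enumerate}
\end{Theorem}

\subsection{The binary walk} To work at one given time, we use a second random walk. Put $g_*=g_{(\log2)/2}$. Let $x_{n+1}$ be $g_*x_n$ or $g_*u_{1/2}x_n$, each with probability $1/2$. Then
\begin{equation}\label{eq:walk}
x_n=g_*^nu_sx_0,\qquad s\text{ uniform in }2^{-n}\Z\cap[0,1).
\end{equation}
Let $\theta\in[-\pi/4,0]$. If $|s+\tan\theta|\le2^{-n}$ and $|t-\frac n2\log2|\le1$, then $g_tr_\theta$ and $g_*^nu_s$ differ by a bounded factor on the left. For such $t$ and $n$, this gives
\begin{equation}\label{eq:compare}
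\EE F(x_n)\ll A_tF(x_0)\qquad\text{for moderate }F.
\end{equation}
Covering the circle by eight arcs also gives
\begin{equation}\label{eq:arcs}
\nu_t\{N(\cdot,L)\ge Q\}\ll\sum_{i=0}^7\PP\big(N(x_n,CL)\ge Q\ \big|\ x_0=r_{i\pi/4}\om\big).
\end{equation}
If $f$ is a finite sum of functions $f_\N$, a large power of either walk operator sends $f$ to at most $f/2+O(1)$. For the binary walk this follows from \eqref{eq:compare}, and for $\cP$ it is in \cite[\S3.1]{EMM}. Iterating, we find $r>0$ with
\begin{equation}\label{eq:drift}
\cP^nf(x_0)+\EE f(x_n)\ll e^{-rn}f(x_0)+1.
\end{equation}

\subsection{The cocycle}\label{sec:cocycle} Remove from $\M$ its self-crossings and the surfaces with more automorphisms than a generic one. The removed set is a finite union of proper affine invariant submanifolds \cite[Theorem 2.2]{EMM}. Call the rest $\M^\circ$.

Over $\M^\circ$, let $V\subset H^1(X,\Sigma;\R)$ be the sum of the real tangent bundle $T\M$ of the cone over $\M$ and its Galois conjugates \cite{Wright}. This flat bundle is defined over $\Q$, so $H_1(X,\Sigma;\Z)$ maps onto a lattice in $V^*$. Set
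$$W=\textstyle\bigwedge^2V^*,\qquad E=\bigoplus_i\bigwedge^iW,$$
with the induced lattices $W_\Z$ and $E_\Z$. The group $G$ acts by parallel transport. The class $\xi=\re\om\wedge\im\om$ is a $G$-invariant functional on $W$, and $\xi(\gamma\wedge\gamma')=z_\gamma\wedge z_{\gamma'}$. Contraction with $\xi$ is a $G$-equivariant map $\iota:E\to E$.

\paragraph*{\bf Norms} On $V$ we use the norm $\sup_\gamma|\phi(\gamma)|/|z_\gamma|$, where $\gamma$ ranges over saddle connections. It is continuous \cite[Proposition 2.11]{AGY}. Give $V^*$ the dual norm, and the exterior powers the projective norms, so that the norm of a wedge product is at most the product of the norms. These norms are moderate, and $\nm\gamma\le|z_\gamma|$ for every saddle connection.

\paragraph*{\bf The algebraic hull} The algebraic hull is the smallest algebraic group in which the cocycle takes values after a measurable change of basis. Let $p$ be the map to absolute cohomology, and let $T_x$ be the plane spanned by the real and imaginary parts of the form defining $x$.

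\begin{Theorem}[{\cite[Theorems 1.1, 1.2 and \S\S3--4]{EFW}}]\label{thm:EFW}
The algebraic hull $\mathbf H_x$ of $V$ is the stabilizer of $T_x$ in the Zariski closure of the monodromy of $V$. That closure acts transitively on the planes in $T\M$ on which the intersection form is nondegenerate. The hull induces the full symplectic group on $p(T_x)$, on its symplectic complement in $p(T\M)$, and on each nontrivial Galois conjugate of $p(T\M)$.
\end{Theorem}

Let $\mathfrak h_x$ be the Lie algebra of $\mathbf H_x$, and let $E^0_x\subset E_x$ be the subspace that it annihilates.

\begin{lemma}\label{lem:neutral}
The bundle $E^0$ is continuous and $G$-invariant, and it has a continuous $G$-invariant norm. The algebra $\mathfrak h_x$ is perfect, is generated by nilpotent elements, and annihilates no nonzero vector of $E_x/E_x^0$.
\end{lemma}

\begin{proof}
By transitivity, the planes $T_x$ define a continuous $G$-invariant reduction of the structure group of $V$ to the hull. The hull acts on $E^0_x$ through a finite group, so it preserves an inner product there. This proves the first sentence.

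The image of $\mathfrak h_x$ on $p(V)$ lies in a sum of simple algebras $\mathfrak{sp}(2j,\R)$ and maps onto each summand. It is therefore itself a sum of such algebras, and it annihilates no nonzero vector of $p(V)$. The kernel lies in $\operatorname{Hom}(p(V),V\cap\ker p)$. It consists of nilpotent elements and has no trivial summand as a module for a Levi factor. Hence $\mathfrak h_x$ is perfect and generated by nilpotent elements. Finally, if $\mathfrak h_xv\subset E_x^0$, then $\mathfrak h_xv=[\mathfrak h_x,\mathfrak h_x]v=0$.
\end{proof}

We write $\nm v^+$ for the distance from $v$ to $E^0$. It is a moderate norm on $E/E^0$.

\section{Approximating functions and the main theorem}\label{sec:approx}

\paragraph*{\bf The tail estimate} The following result is proved in \S\ref{sec:upper}.

\begin{Theorem}\label{thm:tail}
There are $k=k(\hh)$ and $\eps=\eps(\M)>0$ such that, if $\overline{G\om}=\M$, $L\ge1$ and $Q\ge2$, then
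$$\sup_{t\ge0}\nu_t\{N(\cdot,L)\ge Q\}\ll_{\om,L}\begin{cases}Q^{-2}(\log Q)^k&\text{for every }\om,\\ Q^{-2}(\log Q)^{-2}&\text{if $\om$ is $\eps$-Diophantine.}\end{cases}$$
\end{Theorem}

\subsection{Fibered sets} We use a variant of the fibered trapezoid of \cite{AFM}. For $|\eta|<1/4$, let $h_\eta$ be the indicator function of the set of $(z,w)$ such that
$$\tfrac12-\eta<\im z\le1+\eta,\qquad|\re z|\le\im z,\qquad|z\wedge w|\le A,$$
and either $w=\pm z$ or $|\im w|\le(1+\eta)\im z$. Put $\widehat h_\eta(x)=\sum_{z,w\in\Lambda_x}h_\eta(z,w)$. These sets are uniformly bounded, so $\widehat h_\eta\ll N(\cdot,L)^2$ for some $L=L(A)$. Let $N_A^*(\om,R)=N_A(\om,R)-N_A(\om,R/2)$.

\begin{lemma}\label{lem:sandwich}
For $0<\eta<1/4$ and all large $t$,
$$A_t\widehat h_{-\eta}(\om)\le\frac{\arctan(e^{-2t})}\pi\,N_A^*(\om,e^t)\le A_t\widehat h_\eta(\om).$$
\end{lemma}

\begin{proof}
Put $(z',w')=g_tr_\theta(z,w)$. The condition $|\re z'|\le\im z'$ defines an arc of angles of length $2\arctan(e^{-2t})$. On this arc $\im z'=e^{-t}|z|(1+O(e^{-4t}))$.

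Suppose that $|z|\asymp e^t$ and $|z\wedge w|\le A$. Then $w$ is within $O(e^{-t})$ of a real multiple of $z$, so on the arc
$$|\im w'|/\im z'=|w|/|z|+O(e^{-2t}).$$
Thus a pair counted by $N_A^*(\om,e^t)$ has $h_\eta(z',w')=1$ on the whole arc. Conversely, if $h_{-\eta}(z',w')=1$, then $\theta$ is in the arc and the pair is counted. Integrate over $\theta$ and sum over pairs.
\end{proof}

\begin{lemma}\label{lem:continuous}
For $\eta=0$ and for almost every $\eta$, the restriction of $\widehat h_\eta$ to $\M$ is continuous $\mu$-almost everywhere. Also $\widehat h_\eta\to\widehat h_0$ almost everywhere as $\eta\to0$.
\end{lemma}

\begin{proof}
Consider the countably many analytic equations $z_\gamma=0$, $z_\gamma\wedge z_{\gamma'}=0$ and $z_\gamma\wedge z_{\gamma'}=A$, for integer classes $\gamma,\gamma'$. At almost every $x\in\M^\circ$, each equation that holds at $x$ holds on a neighborhood of $x$ in $\M$. Fix such an $x$.

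The saddle connections of $x$ persist nearby, and no new ones of bounded length appear. Indeed, new ones would converge to a geodesic chain of at least two parallel saddle connections of $x$. This chain remains parallel, hence geodesic, on nearby surfaces in $\M$, which contradicts the uniqueness of geodesics in a homotopy class.

So $\widehat h_\eta$ is locally constant at $x$, and is also constant for nearby values of $\eta$, unless some pair satisfies one of
$$\im z\in\{\tfrac12-\eta,1+\eta\},\qquad|\re z|=\im z,\qquad|\im w|=(1+\eta)\im z\ \text{ with }w\ne\pm z.$$
For $\eta=0$ these events are null by rotation invariance. The first and third occur for only countably many $\eta$ at each $x$, so Fubini's theorem handles almost every $\eta$.
\end{proof}

\subsection{Proving the counting theorems} We now assume Theorem~\ref{thm:tail}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tail estimate shows that $N(\cdot,L)^2$ is uniformly integrable for the measures $\nu_t$. Lemma~\ref{lem:sandwich} gives $N_A^*(\om,R)\ll R^2$ for large $R$. The same bound holds for all $R>0$, since the count vanishes for small $R$. Summing over dyadic scales proves (1).

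Let $t_i\to\infty$ be any sequence with $\nu_{t_i}\to\mu$. Such sequences exist by Theorem~\ref{thm:circles}, so $N(\cdot,L)\in L^2(\mu)$ by Fatou's lemma. Uniform integrability and Lemma~\ref{lem:continuous} give $A_{t_i}\widehat h_{\pm\eta}(\om)\to\int\widehat h_{\pm\eta}\,d\mu$ for almost every $\eta$. Letting $\eta\to0$ in Lemma~\ref{lem:sandwich}, we get
$$e^{-2t_i}N_A^*(\om,e^{t_i})\to\pi\int\widehat h_0\,d\mu.$$
The same applies to $t_i-j\log2$, because $\nu_{t-s}=(g_{-s})_*\nu_t$ and $\mu$ is invariant. Summing over $j\ge0$ by dominated convergence,
$$e^{-2t_i}N_A(\om,e^{t_i})\to c_A(\M):=\frac{4\pi}3\int_\M\widehat h_0\,d\mu.$$
This proves (3), and with Theorem~\ref{thm:circles}(2) it proves (2). The pairs $(z,z)$ and Masur's quadratic lower bound show that $c_A(\M)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have $N(g_tr_\theta\om,L)\le N(\om,Le^t)\ll e^{2t}$ by \cite{Masur}. Summing the first bound of Theorem~\ref{thm:tail} over dyadic $Q\ll e^{2t}$ gives $A_t(N(\cdot,L)^2)(\om)\ll t^{k+1}$ for $t\ge1$. Apply Lemma~\ref{lem:sandwich} and sum over dyadic scales.
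\end{proof}

\section{Counting on thin surfaces}\label{sec:thin}

In this section $x\in\hh$ is arbitrary and $\ell=\ell(x)$. Saddle connections are unoriented, $|\sigma|$ is the length of $\sigma$, and constants depend only on $\hh$ unless indicated.

\subsection{Regions} A \emph{system} is a set of saddle connections with disjoint interiors. Its size is at most some $n_0=n_0(\hh)$, and maximal systems are triangulations. A \emph{region} of a system is a component of the complement of $\Sigma$ and the system. The \emph{sides} of a region are the members of the system in its closure. By a \emph{triangle} we mean a region that is an open Euclidean triangle with three saddle connections as edges. A \emph{chord} of a region $Y$ is a straight segment with interior in $Y$ whose endpoints lie in $\Sigma$ or on sides of $Y$.

Every region of area less than $1$ has a side. For $0<a<1$, define
$$b(x,a)=\min_{\operatorname{area}(Y)\le a}\ \big(\text{length of the longest side of }Y\big)\in[\ell,\infty].$$
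The next lemma is a version of the enlargement argument of \cite{KMS}.

\begin{lemma}\label{lem:chord}
Let $Y$ be a region that is not a triangle. If its sides have length at most $l$ and it has a chord of length at most $l$, then it contains a saddle connection of length at most $4l$.
\end{lemma}

\begin{proof}
We may assume that some endpoint of the chord is not in $\Sigma$. If neither endpoint is, slide the chord parallel to itself along the two sides, in a direction in which its length does not decrease, until it meets $\Sigma$. It sweeps out an immersed trapezoid of diameter at most $3l$. Join the point of $\Sigma$ to an endpoint of the original chord through the interior of this trapezoid. In either case we now have a chord of length at most $3l$ from some $q\in\Sigma$ to an interior point of a side $\sigma$.

Move the second endpoint along $\sigma$, in each direction, until the segment from $q$ first meets another point of $\Sigma$. We obtain two saddle connections from $q$, of length at most $4l$, on two edges of the swept triangle. If either lies in $Y$, we are done. Otherwise both are sides. The segment joining their other endpoints then has length at most $2l$. It either passes through the interior of the swept triangle or equals $\sigma$. In the first case it is a saddle connection in $Y$. In the second case $Y$ is a triangle.
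\end{proof}

Call a system \emph{$l$-saturated} if its members have length at most $l$ and no saddle connection of length at most $4l$ can be added to it. By Lemma~\ref{lem:chord}, a non-triangular region of such a system has no chord of length at most $l$. In particular, it meets no saddle connection of length at most $l$. Put $B=4^{n_0}$. By adding members one at a time, any system with lengths at most $l$ extends to an $l'$-saturated system with $l\le l'\le Bl$.

\begin{lemma}\label{lem:smalltriangle}
If $b(x,a)\le3$, then $x$ has a triangle of area at most $a$ whose sides have length $O(1/\ell)$.
\end{lemma}

\begin{proof}
Let $Y$ realize $b(x,a)$. Extend its sides to an $l$-saturated system with $1/\ell\le l\ll1/\ell$. Let $Z\subset Y$ be a region of this system, with a side $\sigma$. Some segment perpendicular to $\sigma$ is a chord of $Z$ of length at most $1/|\sigma|\le l$, since otherwise $Z$ would contain a rectangle of area $1$. So $Z$ is a triangle.
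\end{proof}

\subsection{Counting triangles} Triangles with a given base grow only linearly at each scale of height.

\begin{lemma}\label{lem:triangles}
Let $\sigma$ be a saddle connection and let $h>0$, $l\ge|\sigma|$. There are $O(l/|\sigma|)$ triangles with base $\sigma$, diameter at most $l$ and height in $[h,2h)$.
\end{lemma}

\begin{proof}
Make $\sigma$ horizontal and consider triangles above it. To each one associate the open interval of inverse slopes of segments from its apex to $\sigma$. This interval lies in $[-l/h,l/h]$ and has length at least $|\sigma|/(2h)$. Each such segment is a separatrix stopped at its first meeting with $\sigma$, and it determines the triangle. There are $O(1)$ separatrices in a given direction, so the intervals have bounded overlap.
\end{proof}

\begin{lemma}\label{lem:scales}
The nonzero absolute values of a real linear form on $\Z^d\cap[-S,S]^d$, $S\ge2$, meet $O_d(\log S)$ dyadic intervals.
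\end{lemma}

\begin{proof}
Any $d+1$ of these vectors satisfy a nontrivial integer relation with coefficients at most $d!S^d$. So we cannot find $d+1$ nonzero values each exceeding the next by a factor larger than $d\cdot d!S^d$. Hence the values are covered by $d$ intervals of this ratio.
\end{proof}

\subsection{Counting saddle connections} We reach a given saddle connection by removing boundedly many triangles.

\begin{Prop}\label{prop:count}
There are $C_0$ and $k$ such that, whenever $C_0L^2<1$,
$$N(x,L)\ll\log^k\Big(2+\frac L\ell\Big)\Big(1+\frac L{b(x,C_0L^2)}\Big).$$
\end{Prop}

\begin{proof}
Assume $L\ge\ell$. List the saddle connections in order of length, and keep each one that crosses none of those already kept. This produces a triangulation $\mathcal T$, with two properties.

First, the edges of $\mathcal T$ of length at most $l$ form an $l$-saturated system for some $l\in[L,BL]$. Indeed, one of the intervals $(4^jL,4^{j+1}L]$, $0\le j\le n_0$, contains no edge length.

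Second, a non-triangular region $Z$ of \emph{any} saturated system contains a triangle of $\mathcal T$. Indeed, no side of $Z$ is crossed by a saddle connection of smaller or equal length, so all its sides belong to $\mathcal T$.

\smallskip\noindent\textbf{Encoding.} Let $\beta\notin\mathcal T$ have length at most $L$. Let $Y_0$ be the region formed by the triangles of $\mathcal T$ that $\beta$ meets and the edges that it crosses. There are $O(1)$ possibilities for $Y_0$. By the first property these triangles have sides at most $BL$, so $\operatorname{area}(Y_0)\le C_0L^2$.

Given a region $Y_i\subset Y_0$ containing $\beta$, let $\sigma_i$ be a longest side and put $l_i=|\sigma_i|$. Choose a bank of $\sigma_i$ facing $Y_i$. Among the triangles in $Y_i$ that have base $\sigma_i$ on this bank and do not meet $\beta$, let $\Delta_i$ have the least diameter $L_i$. Such triangles exist, since $\beta$ and the sides of $Y_i$ extend to a triangulation.

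If $\beta$ is a side of $\Delta_i$, stop. Otherwise let $Y_{i+1}$ be the component of $Y_i\setminus\overline{\Delta_i}$ containing $\beta$. The triangles $\Delta_i$ are disjoint, so we stop at some index $r\le n_0$. Put $l_{r+1}=L$.

\smallskip\noindent\textbf{Sizes.} We claim that
\begin{equation}\label{eq:sizes}
L_i\le B\max(l_i,l_j)\qquad\text{for }i<j\le r+1.
\end{equation}
Take the system consisting of the sides of $Y_i$ and of $Y_j$; if $j=r+1$, use $\beta$ in place of the latter. Extend it to an $l'$-saturated system with $l'\le B\max(l_i,l_j)$. Let $Z\subset Y_i$ be its region on the chosen bank of $\sigma_i$. Then $Z$ misses $\beta$. This is clear for $j=r+1$. For $j\le r$, the region $Z$ meets $\Delta_i$, so it is not contained in $Y_j$ and hence is disjoint from $Y_j$.

Since $\beta$ meets every triangle of $\mathcal T$ in $Y_0$, the second property forces $Z$ to be a triangle. It competes with $\Delta_i$, which proves \eqref{eq:sizes}.

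By induction, all $l_i$ and $L_i$ lie between $\ell$ and $CL$. Put $m_i=\min(l_i,\dots,l_{r+1})$. Then \eqref{eq:sizes} gives $L_i/l_i\le Bm_{i+1}/m_i$, so
\begin{equation}\label{eq:telescope}
\prod_{i=0}^r\frac{L_i}{l_i}\ll\frac L{m_0}\le1+\frac L{b(x,C_0L^2)}.
\end{equation}

\smallskip\noindent\textbf{Heights.} Two straight segments shorter than $\ell/2$, contained in distinct saddle connections, meet at most once. This is because essential loops have length at least $\ell$ and geodesics are unique in their homotopy classes. A side of $\Delta_i$ crosses only edges of $\mathcal T$ of length at most $BL$, so it crosses $\mathcal T$ at most $O((L/\ell)^2)$ times. Its holonomy is therefore an integer combination of the holonomies of $\mathcal T$, with coefficients $O((L/\ell)^2)$. By Lemma~\ref{lem:scales}, once $\sigma_i$ is given, the height of $\Delta_i$ lies in one of $O(\log(2+L/\ell))$ dyadic intervals.

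\smallskip\noindent\textbf{The count.} Fix $r$ and the dyadic sizes of all $l_i$ and $L_i$. The number of ways to do so is at most a fixed power of $\log(2+L/\ell)$, times a constant. Given $Y_i$, Lemma~\ref{lem:triangles} leaves $O((L_i/l_i)\log(2+L/\ell))$ choices for $\Delta_i$. There are then $O(1)$ choices for $Y_{i+1}$, or for $\beta$ at the last step. Multiply these bounds and use \eqref{eq:telescope}.
\end{proof}

We next separate the length bound from the area bound.

\begin{Cor}\label{cor:count}
There is $k=k(\hh)$ such that for $L\ge1$ and $0<a<1$,
$$N(x,L)\ll_L\log^k\Big(2+\frac1{a\ell}\Big)\Big(a^{-3/2}+\frac1{b(x,a)}\Big).$$
\end{Cor}

\begin{proof}
Define $\tau$ by $C_0(2L\tau)^2=a$, and put $L'=2L\tau$ and $b=b(x,a)$. We may take $C_0\ge1$. Write $\lesssim$ for an inequality up to a constant and a fixed power of $\log(2+1/(a\ell))$.

Put $e_j=g_{-\log\tau}\,r_{j\tau^2}$ for $0\le j\le2\pi\tau^{-2}$. Every vector of length at most $L$ is shortened to length at most $L'$ by some $e_j$. Proposition~\ref{prop:count} gives
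$$N(x,L)\le\sum_jN(e_jx,L')\lesssim\tau^{-2}+\sum_j\frac{L'}{b(e_jx,a)}.$$
For each $j$ with a nonzero term, take a region realizing $b(e_jx,a)$, and let $\sigma_j$ be its longest side \emph{as measured on $x$}. Then $|\sigma_j|\ge b$ and $b(e_jx,a)\ge|e_jz_{\sigma_j}|$. The indices with $|\sigma_j|>L'$ contribute $O(\tau^{-3})$ in total.

For a fixed vector $z$, let $\phi_j$ be the angle between $r_{j\tau^2}z$ and the vertical line. Then $|e_jz|\gg\tau|z|(1+\phi_j/\tau^2)$, so $\sum_jL'/|e_jz|\lesssim1/|z|$. By Proposition~\ref{prop:count} again, the remaining indices contribute
$$\lesssim\sum_{b\le|\sigma|\le L'}\frac1{|\sigma|}\ll\sum_{\substack{\rho=2^{-i}L'\ge b\\ i\ge0}}\frac{N(x,\rho)}\rho\lesssim\frac1b.$$
Since $\tau^{-3}\asymp_La^{-3/2}$, this proves the corollary.
\end{proof}

\section{Small virtual areas}\label{sec:small}

Along the binary walk we identify fibers by parallel transport. We write $\nm v_n$ and $\nm v_n^+$ for the norms at $x_n$. Constants depend on $\M$, and on $\om$ where indicated. The goal of this section is the following estimate, which needs no Diophantine assumption.

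\begin{Theorem}\label{thm:small}
There is $\kappa=\kappa(\M)$ such that, if $x_0=\om$ has orbit closure $\M$, then for all $n\ge0$ and $H\ge2$,
$$\PP\Big(\exists\,\eta\in W_\Z:\ \nm\eta_n\le H,\ \ 0<|\xi(\eta)|\le H^{-\kappa}\psi_\om(H^\kappa)\Big)\ll_\om H^{-1}.$$
\end{Theorem}

\subsection{Expansion} We first use the bi-invariant walk. Assume $E\ne E^0$; otherwise Proposition~\ref{prop:expand} below is vacuous, with any $f$ that is infinite on $\M\setminus\M^\circ$. Put
$$\phi_n(x)=\min_{v\in E_x\setminus E_x^0}\int\log\frac{\nm{gv}^+}{\nm v^+}\,dm^{*n}(g).$$
These functions are continuous on $\M^\circ$. They satisfy $|\phi_n|\le C_1n$ and $\phi_{n+j}\ge\phi_n+\cP^n\phi_j$.

\begin{lemma}\label{lem:positive}
We have $\int\phi_q\,d\mu>0$ for some $q$.
\end{lemma}

\begin{proof}
Suppose not. For each $q$, choose a minimizing line measurably in $x$, and use this section to lift $\mu$ to the projective bundle of $E/E^0$. Run the walk from the lifted measure and average its distributions at times $0,\dots,q-1$. These averages project to $\mu$, so a subsequence converges to a probability measure $\nu$. It is stationary and projects to $\mu$. The expected one-step change of $\log\nm v^+$ under $\nu$ is at most $0$. Passing to a component, we may assume that $\nu$ is ergodic.

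Let $\nu_x$ be the fiber measures, and let $F_x$ be the span of the support of $\nu_x$. Stationarity gives $gF_x\subset F_{gx}$ almost surely, and equality holds because $\mu$ is invariant. So $F$ is a measurable $G$-invariant subbundle. By the ergodic theorem, $\nu$-almost every vector has almost sure growth rate at most $0$. Such vectors span $F$, so all Lyapunov exponents of $F$ are at most $0$. The hull preserves $F$ and has a perfect Lie algebra, so the exponents sum to zero. Hence they all vanish.

When the extremal exponents agree, a stationary measure on the projective bundle is invariant, by Ledrappier's theorem \cite{Led}. So $\nu$ is $G$-invariant. A real algebraic group acts on the probability measures of a projective space with locally closed orbits and algebraic stabilizers \cite[\S3.2]{Zimmer}. Cocycle reduction \cite[5.2.11]{Zimmer} then shows that the hull preserves $\nu_x$ for almost every $x$.

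By Poincar\'e recurrence, a unipotent flow preserving $\nu_x$ fixes $\nu_x$-almost every line pointwise. Since $\mathfrak h_x$ is generated by nilpotent elements, it annihilates a nonzero vector of $F_x$. This contradicts Lemma~\ref{lem:neutral}.
\end{proof}

\begin{Prop}\label{prop:expand}
There are $s,\delta>0$ and a finite sum $f\ge2$ of functions $f_\N$, $\N\subsetneq\M$, whose sublevel sets in $\M$ are relatively compact in $\M^\circ$, with the following property. For the binary walk from any $x_0\in\M$ with $f(x_0)<\infty$, any $v\in E_{x_0}\setminus E^0_{x_0}$ and any $\beta>0$,
\begin{equation}\label{eq:expand}
\PP\big(\nm v_n^+\le\beta\nm v_0^+\big)\ll f(x_0)\,e^{-\delta n}\beta^s.
\end{equation}
\end{Prop}

\begin{proof}
\noindent\textbf{Choice of $f$.} Write $\int\phi_q\,d\mu=4\lambda q$ with $\lambda>0$. Use superadditivity in blocks of length $q$, and average over the $q$ possible offsets. This gives
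$$\phi_n\ge\frac1q\sum_{j=1}^n\cP^j\phi_q-O(1).$$
Choose $\chi\in C_c(\M^\circ)$ with $0\le\chi\le\phi_q/q+C_1$ and $\int\chi\,d\mu>C_1+3\lambda$, and extend it to an element of $C_c(\hh)$. Apply Theorem~\ref{thm:EMM}(1) with error $\lambda/2$, and add the pieces of $\M\setminus\M^\circ$ to the list $\N_i$. On each compact subset of $\M'=\M\setminus\bigcup\N_i$, we get $\phi_n\ge2\lambda n$ for all large $n$. Let $f=2f_\emptyset+\sum f_{\N_i}$.

\smallskip\noindent\textbf{Uniform drift.} Given $x\in\M'$ and $n$, put $n_1=\min(n,\lceil r^{-1}\log f(x)\rceil)$, with $r$ as in \eqref{eq:drift}. If $n_1<n$, then $\cP^{n_1}f(x)\ll1$. By Markov's inequality, at time $n_1$ the walk lies in a fixed compact subset of $\M'$ with probability as close to $1$ as we wish. Hence, uniformly in $x$ and $n$,
$$\phi_n(x)\ge-C_1n_1+\lambda(n-n_1)-O(1).$$
Jensen's inequality and \eqref{eq:drift} give $\cP^n(\log f)(x)\le\log f(x)-rn_1+O(1)$.

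Put $C_2=(C_1+\lambda)/r$. The expected change of $C_2\log f-\log\nm v^+$ over $n$ steps is then at most $-\lambda n+O(1)$. Fix $n$ so that this is at most $-1$. The change is also bounded. So for small $s>0$, with $sC_2\le1$, the moderate function
$$F(x,v)=f(x)^{sC_2}(\nm v^+)^{-s}$$
satisfies $\cP^nF\le cF$ for some $c<1$.

\smallskip\noindent\textbf{Changing walks.} Let $\gamma_j$ be the random walk on $G$ with steps of law $m^{*n}$. Then $c^{-j}F(\gamma_jy)$ is a positive supermartingale. Stop it at the first $j$ with $\nm{\gamma_j}\ge e^t$. This time is almost surely finite and is $\gg t$. The stopped matrix has norm $\asymp e^t$, and its law is invariant under right multiplication by rotations.

Optional stopping and moderation give $A_tF\ll e^{-\delta't}F$ for some $\delta'>0$. Now \eqref{eq:compare} and Markov's inequality prove \eqref{eq:expand}.
\end{proof}

\subsection{The neutral directions} From now on we use the binary walk, and we put $f_j=f(x_j)$.

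By \eqref{eq:drift}, each $x$ with $f(x)<\infty$ is carried into a fixed compact subset of $\M^\circ$ by a matrix of norm $O(f(x)^C)$. It follows that the invariant norm on $E^0_x$ is comparable to $\nm\cdot$ within a factor $O(f(x)^C)$. It also follows that, for a large constant $D$,
\begin{equation}\label{eq:latticecount}
\#\{w\in E_\Z:\nm w_j\le S\}\le(f_jS)^D\qquad(S\ge1).
\end{equation}
After increasing $D$, we also have, for every $v$ and $i\le n$,
\begin{equation}\label{eq:neutral}
\nm v_i\le f_i^D\Big(f_n^D\nm v_n+\sum_{j=i}^nf_j^D\nm v_j^+\Big).
\end{equation}
To see this, let $v_j\in E^0$ be closest to $v$ at time $j$. Then $\nm{v_j-v_{j+1}}_j\ll\nm v_j^+$. Sum these differences in the invariant norm.

For a fixed final time $n$, put $\wt j=n-j+1$ and $\theta_j=\wt j^{-2D-2}$. Let $\mathcal G_H$ be the event that $f_j\le H\wt j^2$ for all $j\le n$. By \eqref{eq:drift},
\begin{equation}\label{eq:good}
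\PP(\mathcal G_H^c)\ll f_0/H.
\end{equation}

\begin{lemma}\label{lem:nocollapse}
There is $c>0$ such that, for all $x_0$ with $f_0<\infty$, all $v\ne0$, $n\ge0$ and $0<\beta\le1$,
$$\PP(\nm v_n\le\beta\nm v_0)\ll f_0\,\beta^c.$$
\end{lemma}

\begin{proof}
Normalize $\nm v_0=1$ and put $H=\beta^{-c}$, with $c$ small. We may assume that $f_0\le H$ and $H^{2D}\beta<1/2$, since otherwise the bound is trivial. On $\mathcal G_H$, if $\nm v_n\le\beta$, then \eqref{eq:neutral} with $i=0$ forces $\nm v_j^+\ge\theta_j/(4H^{2D})$ for some $j$.

Condition on the first $j$ steps, and suppose that this inequality and $f_j\le H\wt j^2$ hold. By \eqref{eq:expand}, the conditional probability that $\nm v_n^+\le\beta$ is
$$\ll H\wt j^2e^{-\delta(n-j)}(\beta H^{2D}/\theta_j)^s.$$
The sum over $j$ is $O(H^{1+2Ds}\beta^s)$, which is $O(\beta^c)$ for small $c$. Add \eqref{eq:good}.
\end{proof}

The next lemma controls nearly neutral integer vectors by following them backwards in time.

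\begin{lemma}\label{lem:nearly}
There is $\kappa_1=\kappa_1(\M)$ with the following property. Let $x_0=\om$ have orbit closure $\M$, and let $n\ge0$, $H\ge2$. The probability that some $w\in E_\Z$ satisfies
\begin{equation}\label{eq:nearly}
\nm w_n\le H,\qquad\nm w_n^+\le H^{-\kappa_1},\qquad0<\nm{\iota w}_n\le H^{-\kappa_1}\psi(H^{\kappa_1})
\end{equation}
is $O_\om(H^{-1})$.
\end{lemma}

\begin{proof}
The orbit of $\om$ is dense in $\M$, so $f_0<\infty$. We may assume that $H$ is large and, by \eqref{eq:good}, work on $\mathcal G_H$. Suppose that $w$ satisfies \eqref{eq:nearly}. Below, the exponents $C$ do not depend on $\kappa_1$.

\smallskip\noindent\textbf{Case 1: $\nm w_j^+\ge\theta_j$ for some $j$.} Let $i$ be the last such time. Then $i<n$ and $\nm w_i^+\ll\nm w_{i+1}^+\ll\theta_i$. So \eqref{eq:neutral} gives $\nm w_i\ll(H\wt i)^C$.

For each $i$, condition on the first $i$ steps, with $f_i\le H\wt i^2$. By \eqref{eq:latticecount}, there are $O((H\wt i)^C)$ integer vectors obeying this norm bound. Apply \eqref{eq:expand} to each of them that has $\nm w_i^+\ge\theta_i$. The probability of Case 1 is thus
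$$\ll\sum_{i<n}(H\wt i)^Ce^{-\delta(n-i)}H^{-s\kappa_1}\ll H^{C-s\kappa_1}.$$

\smallskip\noindent\textbf{Case 2: $\nm w_j^+<\theta_j$ for all $j$.} Now \eqref{eq:neutral} gives $\nm w_0\ll_\om H^{D+1}$. So $w$ lies in a set of $O_\om(H^C)$ vectors that does not depend on the walk.

In a fixed integer basis, each coordinate of $\iota w$ is the value of $\xi$ on a vector of $W_\Z$ of norm $O_\om(H^{D+1})$. That vector lifts to a class in $\bigwedge^2H_1(X,\Sigma;\Z)$ with coefficients of the same order. As $\iota w\ne0$, we get $\nm{\iota w}_0\gg_\om\psi(H^{\kappa_1})$, provided $\kappa_1>D+1$. By Lemma~\ref{lem:nocollapse} applied to $\iota w$, the probability of Case 2 is $O_\om(H^{C-c\kappa_1})$.

Taking $\kappa_1$ large proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}} Assume that $H$ is large, and put $\alpha=H^{-\kappa}\psi(H^\kappa)$ and $d=\dim W$. Choose $C_3\ge1$ so that one step changes norms on $W$ by a factor at most $e^{C_3}$. We will choose a large integer $J$, and then $\kappa$. Set
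$$n_j=J^{d-j}\lceil\log H\rceil\qquad(0\le j\le d).$$
If $n<n_0$, a vector $\eta$ as in the theorem has $\nm\eta_0\le He^{C_3n_0}$. For large $\kappa$ this gives $|\xi(\eta)|\ge\psi(H^\kappa)>\alpha$, so the event is empty. Assume now that $n\ge n_0$.

\paragraph*{\bf A chain of subspaces} Put $t_j=n-n_j$ and
$$U_j=\operatorname{span}\{\eta\in W_\Z:\ \nm\eta_{t_j}\le e^{2C_3n_j},\ |\xi(\eta)|\le\alpha\}.$$
Then $U_0\supset U_1\supset\dots\supset U_d$, and $U_j$ is determined by the first $t_j$ steps. Let $w_j$ be a primitive integer vector spanning the top exterior power of $U_j$. The wedge of a basis chosen among the generators is a nonzero integer multiple of $w_j$. Therefore
\begin{equation}\label{eq:plucker}
\nm{w_j}_{t_j}\le e^{2C_3dn_j},\qquad\nm{\iota w_j}_{t_j}\le d\alpha e^{2C_3dn_j}.
\end{equation}

On the event in the theorem, $U_d$ contains a vector on which $\xi$ is nonzero. So the $d+1$ subspaces have dimensions between $1$ and $d$, and $U_j=U_{j+1}$ for some $j<d$. For this $j$, \eqref{eq:plucker} gives
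\begin{equation}\label{eq:stall}
\iota w_j\ne0,\qquad\nm{w_j}_{t_{j+1}}\le H_1:=e^{2C_3dn_{j+1}}.
\end{equation}
It remains to bound the probability of \eqref{eq:stall} for each fixed $j$.

\paragraph*{\bf Three cases} Put $H_2=H_1^{1+1/c}$, with $c$ from Lemma~\ref{lem:nocollapse}, and note that $H_1\ge H$. In the first two cases we condition on the first $t_j$ steps, which determine $w_j$, and then use $\EE f_{t_j}\ll_\om1$.

First, by Lemma~\ref{lem:nocollapse}, the probability that \eqref{eq:stall} holds and $\nm{w_j}_{t_j}>H_2$ is $\ll_\om(H_1/H_2)^c\le H^{-1}$.

Second, by \eqref{eq:expand}, the probability that \eqref{eq:stall} holds and $\nm{w_j}^+_{t_j}>H_2^{-\kappa_1}$ is
$$\ll_\om e^{-\delta(J-1)n_{j+1}}(H_1H_2^{\kappa_1})^s.$$
The second factor is $e^{O(n_{j+1})}$, with a constant independent of $J$. We fix $J$ so that the product is at most $e^{-n_{j+1}}\le H^{-1}$.

In the remaining case, $\nm{w_j}_{t_j}\le H_2$ and $\nm{w_j}_{t_j}^+\le H_2^{-\kappa_1}$. Both $H_2$ and $e^{2C_3dn_j}$ are bounded by fixed powers of $H$. So for large $\kappa$, \eqref{eq:plucker} gives
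$$0<\nm{\iota w_j}_{t_j}\le H_2^{-\kappa_1}\psi(H_2^{\kappa_1}).$$
By Lemma~\ref{lem:nearly} at time $t_j$, this case has probability $O_\om(H_2^{-1})$, which is $O_\om(H^{-1})$. \qed

\section{Upper bounds}\label{sec:upper}

We now prove Theorem~\ref{thm:tail}. By \eqref{eq:arcs}, it suffices to bound $\PP(N(x_n,L)\ge Q)$ uniformly in $n$ for the walk from $\om$, since rotating $\om$ changes neither $\M$ nor $\psi$. We may assume that $Q$ is large. Constants may depend on $\om$ and $L$, and $k$ is the exponent of Corollary~\ref{cor:count}. By Theorem~\ref{thm:circles}(1) and \eqref{eq:compare},
\begin{equation}\label{eq:systole}
\sup_n\EE\,\ell(x_n)^{-4/3}<\infty.
\end{equation}

\paragraph*{\bf Finding a small region} Put $a=Q^{-1/2}$. By \eqref{eq:systole}, we have $\PP(\ell(x_n)\le Q^{-3})\ll Q^{-4}$. If $\ell(x_n)>Q^{-3}$ and $N(x_n,L)\ge Q$, then Corollary~\ref{cor:count} gives
\begin{equation}\label{eq:region}
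b(x_n,a)\le\rho:=C(\log Q)^k/Q.
\end{equation}
So it is enough to bound the probability of \eqref{eq:region}.

\paragraph*{\bf Going back in time} Let $j=\min(n,\lfloor2\log_2(1/\rho)\rfloor)$ and $y=x_{n-j}$. Then $\rho\le2^{-j/2}$. Since $\ell(x_n)\gg2^{-n/2}$, the event \eqref{eq:region} is empty unless $2^{-j}\ll\rho^2$, which we now assume.

By \eqref{eq:walk}, $x_n=g_*^ju_sy$, where $s$ is uniform in $2^{-j}\Z\cap[0,1)$ and independent of $y$. If a saddle connection has holonomy $z$ on $y$ and length at most $\rho$ on $x_n$, then
\begin{equation}\label{eq:short}
|\im z|\le1,\qquad|\re z+s\im z|\le2^{-j}.
\end{equation}
In particular $|z|\le3$. Thus \eqref{eq:region} implies the event $\mathcal B=\{b(y,a)\le3\}$.

For a given $z$, at most $O(1/|z|)$ values of $s$ satisfy \eqref{eq:short}. Indeed, a solution forces $|z|\le2|\im z|+2^{-j}$. So either $2^j\le2/|z|$, or $|\im z|\ge|z|/4$ and there are at most $1+2/|\im z|$ solutions.

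Proposition~\ref{prop:count} and Corollary~\ref{cor:count}, together with $b(y,\cdot)\ge\ell(y)$, give $N(y,l)\ll(l/\ell(y))\log^C(2+1/\ell(y))$ for $\ell(y)\le l\le3$. Summing over dyadic $l$, we get $\sum_{|\sigma|\le3}1/|\sigma|\ll\ell(y)^{-7/6}$. Condition on $y$, then apply H\"older's inequality and \eqref{eq:systole}:
\begin{equation}\label{eq:holder}
\PP\big(b(x_n,a)\le\rho\big)\ll\rho^2\,\EE\big[\one_{\mathcal B}\,\ell(y)^{-7/6}\big]\ll Q^{-2}(\log Q)^{2k}\,\PP(\mathcal B)^{1/8}.
\end{equation}
The trivial bound $\PP(\mathcal B)\le1$ proves the first estimate of Theorem~\ref{thm:tail}, with exponent $2k$.

\paragraph*{\bf The Diophantine case} Put $e=24(k+1)$, $H=(\log Q)^e$ and $\eps=1/(2e\kappa)$, with $\kappa$ from Theorem~\ref{thm:small}. This $\eps$ depends only on $\M$. If $\om$ is $\eps$-Diophantine, then for large $Q$,
$$H^{-\kappa}\psi(H^\kappa)\ge H^{-\kappa}\exp\big(-C\sqrt{\log Q}\big)\ge2a.$$
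On $\mathcal B$, Lemma~\ref{lem:smalltriangle} provides a triangle on $y$. The wedge of two of its sides is a vector $\eta\in W_\Z$ with
$$\nm\eta_{n-j}\le C\ell(y)^{-2},\qquad0<|\xi(\eta)|\le2a.$$
By Theorem~\ref{thm:small} and \eqref{eq:systole},
$$\PP(\mathcal B)\ll H^{-1}+\PP\big(C\ell(y)^{-2}>H\big)\ll H^{-2/3}.$$
Hence $\PP(\mathcal B)^{1/8}\ll(\log Q)^{-2k-2}$, and \eqref{eq:holder} is $O(Q^{-2}(\log Q)^{-2})$. This completes the proof of Theorem~\ref{thm:tail}, and with it the proofs of Theorems~\ref{thm:main} and \ref{thm:all}. \qed

\end{document}
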